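# How to Cut Temporal Bi-Cliques to Find Asymptotically Optimal Spanners

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spanner of a temporal graph is a subset of its edges that preserves reachability along time-respecting paths. Baligács recently proved that complete temporal graphs have spanners of linear size: $7n$ edges suffice for cliques on $n$ vertices, and $14n$ for bi-cliques with $n$ vertices per side. We determine the worst case for bi-cliques up to lower-order terms. It is $4n+o(n)$, so the shifted matching graph is asymptotically extremal. The same construction gives spanners with $\frac52 n+o(n)$ edges in all temporal cliques, within a factor $\frac54+o(1)$ of the gossip lower bound. The proof studies the pairs of vertices that cannot be connected without using a very early or very late edge. If such pairs are rare, the instance can be contracted. If they are common, they lie on a circle, which we cut into segments and solve one at a time.

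## 1 Introduction

Timetables and contact schedules describe networks whose edges can be used only at known times. A *temporal graph* models this by giving each edge a time label and allowing only paths with non-decreasing labels. A basic question is how many edges must be kept so that all vertices still reach each other. In a static graph a spanning tree is enough. In a temporal graph such a *spanner* may need quadratically many edges [2], and so attention has turned to complete graphs.

Angrick et al. [1] framed the problem through two functions. The first, $\mathcal C(n)$, is the worst-case size of a smallest spanner of a temporal clique on $n$ vertices. The second, $\mathcal D(n)$, is the worst-case size of a smallest *bi-spanner* of a temporal bi-clique with $n$ vertices per side, where one side has to reach the other. They proved $\mathcal C(n)\le\mathcal D(n)\le\mathcal C(2n)$ and asked whether these functions are linear. Baligács [4] answered this with $\mathcal C(n)\le 7n$ and $\mathcal D(n)\le 14n$. These bounds are far above the limit from gossip theory, which is about two edges per vertex. We show that bi-cliques attain this limit asymptotically, and that cliques come close to it.

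### 1.1 Our Contribution

**Theorem 1.1.** *Every temporal bi-clique with $N$ vertices in total has a bi-spanner with at most $(2+o(1))N$ edges. Moreover,*
$$4n-4\le \mathcal D(n)\le 4n+o(n).$$

**Theorem 1.2.** *Every temporal clique on $n$ vertices has a spanner with at most $\left(\frac52+o(1)\right)n$ edges.*

Both theorems come from one construction. We call a source and a target a *barrier* if no short walk connects them without using one of the first few edges of the source or one of the last few edges of the target.

When barriers are rare, most vertices can be merged into a few representatives at the cost of one edge each (Section 5). When barriers are common, we show that they are cyclically ordered, as in a shifted matching graph (Section 6). We cut this circle into constantly many segments and serve each segment through two hub vertices.

The main difficulty is that every barrier has a few exceptional neighbors, and serving even one of them directly would cost an extra edge per vertex. We avoid this cost by choosing the length of each segment with a pigeonhole argument, and by replacing a hub when necessary.

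### 1.2 Detailed Discussion of Related Work

Kempe, Kleinberg, and Kumar [11] introduced the spanner problem, and Axiotis and Fotakis [2] gave the quadratic lower bound for general graphs. Casteigts, Peters, and Schoeters [8] proved $\mathcal C(n)\in O(n\log n)$ and introduced pivots and dismounting. Angrick et al. [1] adapted dismounting to bi-cliques. They also introduced the shifted matching graph and found a bi-spanner with $4n-4$ edges for it.

Carnevale, Casteigts, and Corsini [7] reduced cliques to extremally matched bi-cliques at a cost of up to four edges per removed vertex. Our Lemma 3.4 is a version of this reduction with cost two.

The closest earlier work is that of Baligács [4]. She shows that either two *extended stars*, one at a source and one at a target, cover a large part of a bi-clique, or many paths can be appended to one star. She then recurses on the rest. Our two hubs follow her extended stars, and Section 4 uses a dichotomy of the same kind. The cyclic decomposition in Section 6 is what removes the loss from the recursion.

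Grouping vertices by a hitting set of their earliest edges is an idea from work on low stretch [6]. Spanners with three-hop paths are studied in [5], and random temporal graphs have spanners with $2n+o(n)$ edges [9].

## 2 Preliminaries

A temporal graph $(V,E,\lambda)$ has one label $\lambda(uv)$ on each edge $uv$. A walk is *temporal* if its labels are non-decreasing. All our walks are temporal, and they may be empty. A walk can be shortened to a path that starts no earlier and ends no later. Breaking ties creates no new walks, so we assume that $\lambda$ is injective. We write $u\prec_v u'$ if $\lambda(uv)<\lambda(u'v)$, and $u\preceq_v u'$ if $u=u'$ is also allowed.

An edge set $S$ *connects $X$ to $Y$* if it contains a walk from every vertex of $X$ to every vertex of $Y$. It is a *spanner* if it connects $V$ to $V$.

A *bi-clique* $D=(A,B,\lambda)$ is a complete bipartite temporal graph with *sources* $A$ and *targets* $B$. A *bi-spanner* connects $A$ to $B$. The bi-clique is *extremally matched* if the earliest edges of all vertices form a perfect matching, and so do the latest edges. The *mirror image* of $D$ is obtained by reversing the order of the labels and exchanging $A$ and $B$. It has the same bi-spanners.

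We use the following form of dismounting. To *gather* a set of sources at $Q\subseteq B$, select for each of them the edge to its earliest neighbor in $Q$. Sources with the same such neighbor form a *class*, which is ordered by the labels of the selected edges. The last member is the *head*. Every member reaches each later member $a$ by the time of the selected edge of $a$, hence no later than any edge between $a$ and $Q$. There are at most $|Q|$ heads.

To *scatter* a set of targets from $P\subseteq A$ is the mirror operation. Each target selects the edge to its latest neighbor in $P$, and the first member of a class is its head. A walk that reaches a head no later than its selected edge extends to the whole class.

**Lemma 2.1.** *Given at most $m$ sets of size at least $K\ge2$ in a universe of size at most $m$, some set of at most $m(1+\ln K)/K$ elements meets them all.*

*Proof.* Pick each element with probability $(\ln K)/K$, and add one element of each missed set. The expected size is within the bound. ∎

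The only external result we need is the gossip bound [3, 10]: *if $m\ge4$ and adjacent edges have distinct labels, then every spanner of a temporal graph on $m$ vertices has at least $2m-4$ edges.*

## 3 Cliques and Bi-Cliques

In this section we derive both main theorems from a single statement about bi-cliques.

Let $S$ be a set of edges of a bi-clique. A target is a *relay* of $S$ if it is the earliest $S$-neighbor of some source. A source is a relay if it is the latest $S$-neighbor of some target. We call that other vertex a *witness*. Let $\nu(S)$ be the number of vertices that are not relays.

**Theorem 3.1.** *For every $\varepsilon>0$ there is a constant $c$ such that every bi-clique with $N$ vertices has a bi-spanner $S$ with*
$$|S|\le(2+\varepsilon)N+c\qquad\text{and}\qquad |S|+\nu(S)\le\left(\tfrac52+\varepsilon\right)N+c .$$

Sections 4 to 7 prove this theorem. The role of relays is explained by the next lemma.

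**Lemma 3.2.** *A bi-spanner $S$ of an extremally matched bi-clique extends to a spanner with at most $|S|+\nu(S)$ edges.*

*Proof.* Add the earliest edge of every target that is not a relay, and the latest edge of every source that is not a relay. Now every target has an edge to some source $a$ that is no later than all $S$-edges at $a$. Likewise, every source has an edge to some target $b$ that is no earlier than all $S$-edges at $b$. Prepending and appending these edges to walks in $S$ connects all pairs. ∎

The *shifted matching graph* [1] has sources $a_i$ and targets $b_j$ for $0\le i,j<n$, with $\lambda(a_ib_j)=(j-i)\bmod n$. It is extremally matched, and adjacent edges have distinct labels.

**Lemma 3.3.** *For $n\ge2$, every bi-spanner $S$ of the shifted matching graph has at least $4n-4$ edges.*

*Proof.* A path from $a_i$ with labels $t_1<\dots<t_{2r+1}$ ends in $b_{(i+s)\bmod n}$, where $s=t_1-t_2+\dots+t_{2r+1}$. If $r\ge1$, then $1\le s\le n-2$. Hence $S$ contains all edges with label $0$ or $n-1$, and $\nu(S)=0$. By Lemma 3.2, $S$ is a spanner on $2n$ vertices, so the gossip bound applies. ∎

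Theorem 3.1 and Lemma 3.3 prove Theorem 1.1. For cliques we need one more reduction.

**Lemma 3.4.** *Let $G$ be a temporal clique on a set $V$ of $n\ge2$ vertices. Either $G$ has a spanner with at most $2n$ edges, or there are disjoint $A,B\subseteq V$ with the following property. The edges between $A$ and $B$ form an extremally matched bi-clique, and every spanner of this bi-clique extends to a spanner of $G$ by adding at most $2(n-|A|-|B|)$ edges.*

*Proof.* A vertex $v$ is a *pivot* if, for some $t$, all vertices reach $v$ by time $t$ and all vertices are reached from $v$ from time $t$ on. A pivot gives a spanner consisting of two trees [8]. So assume that there is none.

For non-empty sets $A,B\subseteq V$, not necessarily disjoint, put
$$s(a)=\min_{b\in B\setminus\{a\}}\lambda(ab),\qquad d(b)=\max_{a\in A\setminus\{b\}}\lambda(ab),$$
where $\min\emptyset=\infty$ and $\max\emptyset=-\infty$. Call $(A,B)$ *admissible* if

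1. every vertex reaches some $a\in A$ by time $s(a)$;
2. every vertex is reached from some $b\in B$ from time $d(b)$ on;
3. $s(v)\le d(v)$ for all $v\in A\cap B$.

The pair $(V,V)$ is admissible. Fix an admissible pair that minimizes $|A|+|B|$. By (3), all values $s(a)$ and $d(b)$ are finite. We claim:

$(*)$ No walk from $a\in A$ to another $a'\in A$ starts at or after $s(a)$ and ends by $s(a')$.

Suppose that there is such a walk, and remove $a$ from $A$. Condition (1) still holds. So does (2), since the new values $d'$ are at most the old ones. By minimality (3) must fail, so $d'(v)<s(v)$ for some $v\in (A\setminus\{a\})\cap B$. Every remaining $x\in A\setminus\{v\}$ then has $s(x)\le\lambda(xv)<s(v)$, so all vertices reach $v$ by time $s(v)$. Also $s(v)\le d(v)$, and $s(v)\le\lambda(vb)\le d(b)$ for $b\in B\setminus\{v\}$. By (2) for the old pair, $v$ is a pivot. This proves $(*)$. The time-reversed statement for $B$ follows in the same way.

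Let $\varphi(a)$ be the earliest neighbor of $a\in A$ in $B$. By $(*)$, the map $\varphi$ is injective. Symmetrically $|B|\le|A|$, so $\varphi$ is a bijection. If some $v=\varphi(a)$ were in $A$, the edge $av$ would violate $(*)$ in one of its two directions. So $A\cap B=\emptyset$. By $(*)$ again, $a$ is the earliest neighbor of $\varphi(a)$ in $A$. The same holds for the latest edges, so the bi-clique is extremally matched.

For $w\in A\cup B$, let $s(w)$ be the time of its earliest edge in the bi-clique. Take $v\notin A\cup B$ and a path from $v$ to some $a\in A$ as in (1). Let $w$ be its first vertex in $A\cup B$. The path arrives at $w$ before $s(w)$. Otherwise $w$, or $\varphi^{-1}(w)$ if $w\in B$, could follow the rest of the path and violate $(*)$.

Among all paths from $v$ that first meet $A\cup B$ in some $w$ before time $s(w)$, choose one that starts as late as possible, and select its first edge. A selected edge either enters $A\cup B$ in time, or leads to a vertex whose selected edge is later. Thus $n-|A|-|B|$ edges bring every outside vertex to some $w\in A\cup B$ before $s(w)$. Add the time-reversed set of edges as well. Together with any spanner of the bi-clique, these edges connect all pairs. ∎

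*Proof of Theorem 1.2.* Apply Theorem 3.1 and Lemma 3.2 to the bi-clique from Lemma 3.4, which has $N\le n$ vertices. The resulting spanner has at most $(\frac52+\varepsilon)N+c+2(n-N)\le(\frac52+\varepsilon)n+c$ edges. ∎

## 4 Almost Complete Bi-Cliques

Contracting a bi-clique makes some edges unusable. We therefore need a linear bound that tolerates missing edges. Its leading constant is unimportant, but it must not depend on the number of missing edges per target.

An edge set *covers* an edge $ab$, with $a\in A$ and $b\in B$, if it connects $a$ to $b$.

**Lemma 4.1.** *For every $k$ there is a constant $c_k$ with the following property. Let $G$ be a bipartite temporal graph with $|A|,|B|\le m$ in which each target is adjacent to all but at most $k$ sources. Then some set of at most $7m+c_k$ edges of $G$ covers all edges of $G$.*

*Proof.* Let $F(m)$ be the worst-case number of edges needed, for fixed $k$.

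We first show that all edges at a set $X\subseteq A$ can be covered with $m+k|X|+F(|X|)$ edges. Scatter from $X$ the targets that have a neighbor in $X$, and cover the graph between $X$ and the heads. This covers an edge $xb$ whenever $x$ is adjacent to the head of the class of $b$. At most $k|X|$ pairs of some $x\in X$ and a head are non-adjacent. For each such pair, add the edge from $x$ to the first member of that class adjacent to $x$, if there is one. Then $x$ reaches that member and all later ones. The same bound holds for the edges at a set $Y\subseteq B$, by gathering instead of scattering.

Let $m$ be large and $K=\lceil m^{2/3}\rceil$. We show that
$$F(m)\le 6m+2F(2K+1)+o(m).$$
This implies $F(m)\in O(m)$ by induction, and then $F(m)\le6m+o(m)$. By the first paragraph we may assume $|A|,|B|>2K$.

At most $km/K\le K$ sources miss more than $K$ targets. Call the other sources *dense*. By Lemma 2.1, there is a set $Q\subseteq B$ that meets the $K$ earliest neighbors of every dense source. There is also a set $P\subseteq A$ that meets the $K$ latest neighbors of every target. Both can be chosen of size $O(m^{1/3}\log m)$. Consider gathering the dense sources at $Q$ and scattering $B$ from $P$.

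Suppose that every source head has a walk of at most three edges to every target head, starting no earlier than the selected edge of the former and ending no later than that of the latter. These walks have $o(m)$ edges in total. Add them and the selected edges, and cover the edges at the non-dense sources as in the first paragraph. This uses $3m+F(K)+o(m)$ edges.

Otherwise let $\alpha\in A$ and $\beta\in B$ be heads without such a walk. Let $Y$ consist of $\beta$, the $K$ earliest neighbors of $\alpha$, and the targets missed by $\alpha$. Let $X$ consist of $\alpha$, the $K$ latest neighbors of $\beta$, and the sources missed by $\beta$. Both sets have size at most $2K+1$, and we cover their edges as in the first paragraph. Every remaining edge $ab$ satisfies $a\prec_b\alpha$ or $\beta\prec_a b$, since otherwise $\alpha\to b\to a\to\beta$ would be a walk of the excluded kind.

Add all edges at $\alpha$ and at $\beta$. For each $a\notin X$, consider its neighbors $b\notin Y$ with $a\prec_b\alpha$, and add the edge to the one that is earliest for $\alpha$, if there is one. This covers all remaining edges with $a\prec_b\alpha$ through $\alpha$. The mirror construction covers those with $\beta\prec_a b$. These steps use at most $4m$ edges, which proves the recurrence. ∎

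## 5 Bi-Cliques With Few Barriers

For the rest of the paper, fix a large integer $k$ and put $\delta=(\ln k)/\sqrt k$. Let $D=(A,B,\lambda)$ be a bi-clique whose number $N$ of vertices is sufficiently large in terms of $k$. The notation $O(\cdot)$ hides absolute constants, and $O_k(1)$ denotes a bound that depends only on $k$. We prove Theorem 3.1 with $\varepsilon\in O(\delta)$.

If one side has fewer than $k$ vertices, gather or scatter the other side and add all edges at the heads. This uses at most $N+k^2$ edges, which suffices. So assume $|A|,|B|\ge k$.

Choose $Q_0\subseteq B$ that meets the $k$ earliest neighbors of every source. Also include in $Q_0$ every target that is among the $k$ earliest neighbors of more than $k^2$ sources. Choose $P_0\subseteq A$ in the mirror way. By Lemma 2.1, both sets can be taken of size $O(N(\ln k)/k)$.

Let $\mathrm{early}(a)$ be the set of targets that source $a$ meets strictly before its earliest neighbor in $Q_0$. Let $\mathrm{late}(b)$ be the set of sources that target $b$ meets strictly after its latest neighbor in $P_0$. Each of these sets has fewer than $k$ elements, and each vertex lies in at most $k^2$ of them.

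**Definition 5.1 (barrier).** A walk from $a\in A$ to $b\in B$ is *deep* if it has at most three edges, its first edge does not go to $\mathrm{early}(a)$, and its last edge does not come from $\mathrm{late}(b)$. The pair $(a,b)$ is a *barrier* if there is no deep walk from $a$ to $b$.

For a barrier $(a,b)$ the edge $ab$ is not deep, so $b\in\mathrm{early}(a)$ or $a\in\mathrm{late}(b)$. Hence there are at most $kN$ barriers, and each vertex is in $O_k(1)$ of them.

The next lemma solves any part of $D$ that contains few barriers. Its last two items will attach this part to the rest of $D$.

**Lemma 5.2.** *Let $A^*\subseteq A'\subseteq A$ and $B^*\subseteq B'\subseteq B$, where $A^*$ and $B^*$ have size $O_k(1)$. Suppose that $A'\times B'$ contains $O(N/k)$ barriers. Then there is a set $S'$ of at most $\frac32(|A'|+|B'|)+O(\delta N)$ edges, touching $O(\delta N)$ vertices outside $A'\cup B'$, with the following properties.*

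1. *$S'$ connects $A'$ to $B'$.*
2. *If $B^*\neq\emptyset$, then for each $a\in A'\setminus A^*$ there is an $a'\in A'\setminus A^*$ such that $S'$ contains all edges between $a'$ and $B^*$, and $a$ reaches $a'$ in $S'$ no later than the earliest of these edges.*
3. *The mirror statement of (2) holds for $B'\setminus B^*$.*

*Proof.* By symmetry assume $|B'|\le|A'|$. Let $Y$ consist of $B^*$ and the targets of all barriers in $A'\times B'$. Put $L=\lceil\sqrt k\rceil$. We select edges in five steps.

*Step 1.* Scatter $B'\setminus Y$ from $P_0$, and let $T$ be the set of heads. A walk that enters $t\in T$ from a source outside $\mathrm{late}(t)$ extends to the class of $t$.

*Step 2.* Gather $A'\setminus A^*$ at $Q=Q_0\cup T\cup Y$. Note that $|Q|\in O(N(\ln k)/k)$. Let $X$ consist of $A^*$ and the last $L$ members of each class, or all members if there are fewer. Then $|X|\in O(\delta N)$.

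Call a pair $(a,t)$ with $t\in T$ and $a\in\mathrm{late}(t)$ a *hole*. In each class with more than $L$ members, choose as *leader* one of the last $L$ members that lies in the fewest holes. There are at most $k|T|$ holes, so the leaders lie in at most $k|T|/L\in O(\delta N)$ holes in total. Every source of $A'\setminus X$ reaches its leader no later than any edge between that leader and $Q$.

*Step 3.* Take the bi-clique between the leaders and $T\cup Y$, delete the holes, and cover the remaining edges by Lemma 4.1. For each deleted hole add a deep walk, which exists because $T\cap Y=\emptyset$. All the resulting walks leave a leader no earlier than its selected edge, because $Q\supseteq Q_0\cup T\cup Y$. Those ending in some $t\in T$ enter it from outside $\mathrm{late}(t)$. Thus $A'\setminus X$ is connected to $B'$.

*Step 4.* Scatter $B'\setminus B^*$ from $X$, and let $Z$ be the set of heads. Add a bi-spanner between $X$ and $Z\cup B^*$ by Lemma 4.1. This connects $X$ to $B'$, and so (1) holds.

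*Step 5.* If $B^*\ne\emptyset$, gather $X\setminus A^*$ at $B^*$ and join each head to all of $B^*$. This gives (2): the leaders lie in $X\setminus A^*$, and $B^*\subseteq Q$. If $A^*\neq\emptyset$, scatter $Z$ from $A^*$ and join each head to all of $A^*$. This gives (3), because $A^*\subseteq X$.

The total is at most $|A'|+2|B'|+O(\delta N)$ edges. Outside $A'\cup B'$ they touch only $P_0$, $Q_0$, and the deep walks of Step 3. ∎

## 6 Bi-Cliques With Many Barriers

We now find parts of $D$ that contain almost all barriers and can be solved with two edges per vertex. We first show how to solve such a part, and then how to find it.

### 6.1 Sweeping With Two Hubs

In the next lemma, $\alpha$ and $\beta$ are the hubs, and $\alpha'$ and $\beta'$ mark the end of the part. The sets $R_0$ and $C_0$ will have constant size.

**Lemma 6.1 (Sweep).** *Let $\alpha,\alpha'\in A$ and $\beta,\beta'\in B$. Let $R,R_0\subseteq A\setminus\{\alpha\}$ be disjoint, and let $C,C_0\subseteq B\setminus\{\beta\}$ be disjoint. Suppose that*

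- **(S1)** *$a\prec_b\alpha$ or $\beta\prec_a b$, for all $a\in R\cup R_0$ and $b\in C\cup C_0$;*
- **(S2)** *$\alpha'\prec_\beta a$ for all $a\in R\cup R_0$, and $b\prec_\alpha\beta'$ for all $b\in C\cup C_0$;*
- **(S3)** *$\beta'\prec_a\beta$ and $a\prec_{\beta'}\alpha$ for all $a\in R$, and $\alpha\prec_b\alpha'$ and $\beta\prec_{\alpha'}b$ for all $b\in C$.*

*Then there are an integer $s\ge0$ and a set $S$ of edges among these vertices with the following properties.*

1. *$S$ connects $R\cup R_0$ to $C\cup C_0$.*
2. *Every $a\in R$ reaches $\alpha$ by time $\lambda(\alpha\beta')$, and reaches $\beta$ by a walk whose last edge comes from $R$.*
3. *Every $b\in C$ is reached from $\beta$ from time $\lambda(\alpha'\beta)$ on, and from $\alpha$ by a walk whose first edge goes to $C$.*
4. *$|S|\le|R|+|C|+\min(|R|,s)+\min(|C|,s)+O(1+|R_0|+|C_0|)$.*
5. *$S$ has at least $s$ relays that lie, together with their witnesses, in $R\cup R_0\cup C\cup C_0$.*

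*Proof.* Start with $X=R\cup R_0$ and $Y=C\cup C_0$. While both are non-empty, let $g$ be the latest neighbor of $\beta$ in $X$, and let $f$ be the earliest neighbor of $\alpha$ in $Y$. Perform the first step that applies.

*Source step: $f\prec_g\beta$.* Let $X'=\{a\in X: f\prec_a\beta\}$. By (S1), $a\prec_f\alpha$ for all $a\in X'$. Add $\alpha f$ and all edges $af$ with $a\in X'$. Join $\beta$ to all of $X'\cap R_0$, and to the member of $X'\cap R$ that is latest for $f$, if there is one. Remove $X'$ from $X$.

*Target step: $\alpha\prec_f g$.* This is the mirror image. Let $Y'=\{b\in Y:\alpha\prec_b g\}$. By (S1), $\beta\prec_g b$ for all $b\in Y'$. Add $g\beta$ and all edges $gb$ with $b\in Y'$. Join $\alpha$ to all of $Y'\cap C_0$, and to the member of $Y'\cap C$ that is earliest for $g$, if there is one. Remove $Y'$ from $Y$.

*Crossing step: otherwise.* Now $\beta\to g\to f\to\alpha$ is a walk. Add $gf$, join $\beta$ to all of $X$, and join $\alpha$ to all of $Y$. Remove all of $X$ and $Y$.

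If sources remain after the loop, perform one more source step with $\beta'$ in place of $f$ and with $X'=X\cap R$, which (S3) permits. Also join $\beta$ to $X\cap R_0$. If targets remain, do the mirror image.

Every source removed inside the loop reaches $\alpha$ by time $\lambda(\alpha f)$, for the current $f$. Every source reaches $\beta$ by an edge from the set $X$ at the time of its removal, and this edge comes from $R$ if the source is in $R$. The mirror statements hold for targets. With (S2) and the additional last step, this gives (2) and (3).

For (1), suppose that $a$ is removed before $b$, or in the same step. Then $a$ reaches $\alpha$ by time $\lambda(\alpha f)$. The target $b$ is reached from $\alpha$ through an edge to a target that was still in $Y$ at that moment, so this edge is no earlier. If $b$ is removed first, the mirror argument connects $a$ to $b$ through $\beta$.

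Let $s$ be the number of source and target steps inside the loop. Each vertex receives one edge when it is removed. Apart from $O(1+|R_0|+|C_0|)$ edges, each of the $s$ steps adds at most one more edge between $\beta$ and $R$, and at most one more between $\alpha$ and $C$. This gives (4).

In a source step, $gf$ is the earliest $S$-edge at $g$. Indeed, the only other possible ones are $g\beta$ and edges from target steps, which are later than $g\beta$. So $f$ is a relay with witness $g$. No two source steps use the same $f$. Symmetrically, each target step yields a different relay $g$. This gives (5). ∎

### 6.2 The Cyclic Order of Barriers

For a barrier $c=(\alpha_c,\beta_c)$, the *special* vertices are those in
$$A_c=\mathrm{late}(\beta_c)\cup\{\alpha_c\}\qquad\text{and}\qquad B_c=\mathrm{early}(\alpha_c)\cup\{\beta_c\}.$$
There are at most $2k$ of them. Since there is no deep walk, all $a\notin A_c$ and $b\notin B_c$ satisfy
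$$\alpha_c\prec_b a\ \Longrightarrow\ \beta_c\prec_a b. \tag{B}$$
Two barriers *conflict* if they share a special vertex. Each barrier conflicts with $O_k(1)$ others.

Fix a barrier $c_0$, if there is one. Let $U$ be the set of barriers that do not conflict with $c_0$. Order $U$ by $\lambda(\alpha_{c_0}\beta_c)$, breaking ties arbitrarily. A triple is in *cyclic order* if one of its rotations is increasing.

**Lemma 6.2.** *If $i,j,l\in U$ are pairwise non-conflicting and in cyclic order, then*
$$\beta_j\prec_{\alpha_i}\beta_l\qquad\text{and}\qquad\alpha_i\prec_{\beta_j}\alpha_l. \tag{O}$$

*Proof.* For any three pairwise non-conflicting barriers, write $[i,j,l]$ for $\alpha_i\prec_{\beta_j}\alpha_l$. By (B) for $i$, this implies $\beta_i\prec_{\alpha_l}\beta_j$. By the contrapositive of (B) for $j$, that in turn implies $\alpha_l\prec_{\beta_i}\alpha_j$, which is $[l,i,j]$. Three such rounds return to the start. So $[i,j,l]$ is invariant under rotation and is equivalent to $\beta_j\prec_{\alpha_i}\beta_l$.

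If $i<j<l$, then $[c_0,i,j]$ and $[c_0,j,l]$ hold. Rotating them gives $\beta_l\prec_{\alpha_j}\beta_{c_0}\prec_{\alpha_j}\beta_i$. Hence $[j,l,i]$ holds, and so do its rotations. ∎

Both (B) and (O) are invariant under mirroring, with the same order on $U$.

### 6.3 Segments

Let $c_1<\dots<c_M$ be pairwise non-conflicting barriers in $U$. We write $\alpha_i,\beta_i,A_i,B_i$ for the data of $c_i$. Their special vertices are called *marked*.

Let $h<j$. A target $z\in B_h$ is *$j$-live* if some walk of at most three edges leads from $\alpha_h$ to $z$ and starts no earlier than $\lambda(\alpha_h\beta_j)$. A source $x\in A_h$ is *$j$-live* if some walk of at most three edges leads from $x$ to $\beta_h$ and ends by time $\lambda(\alpha_j\beta_h)$. By (O), the set of $j$-live vertices can only shrink as $j$ grows.

A *segment* is a tuple of indices $h<p<q<e$ such that every $p$-live special vertex of $c_h$ is also $e$-live. Its *range* is $[h,e]$. A barrier $c\in U$ is *inside* the segment if $c_q<c<c_e$ and $c$ conflicts with none of $c_1,\dots,c_M$.

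**Lemma 6.3.** *If there are more than $N/k$ barriers, then there are $c_1,\dots,c_M$ with $M\in O_k(1)$, and segments with disjoint ranges, such that all but $O(N/k)$ barriers are inside a segment.*

*Proof.* Put $\rho=k^2$ and $M=\rho^{2k+2}$. Split $U$ into $M$ consecutive intervals whose sizes differ by at most one. Since $N$ is large, we can greedily pick pairwise non-conflicting barriers $c_i$, one from each interval.

Start with $h=1$. For $j=0,\dots,2k+1$, consider the set of $(h+\rho^j)$-live special vertices of $c_h$. These sets are nested and have at most $2k$ elements, so two consecutive ones coincide, say for $j$ and $j+1$. Then
$$p=h+\rho^j,\qquad q=p+1,\qquad e=h+\rho^{j+1}$$
define a segment. Continue with $h=e+1$ for as long as $h+\rho^{2k+1}\le M$.

In each range, only $\rho^j+3\le4(e-h)/\rho$ indices are not strictly between $q$ and $e$. At most $M/\rho$ indices remain unused at the end. So all but $5M/\rho$ intervals lie strictly between $c_q$ and $c_e$ for some segment. The other intervals contain $O(kN/\rho)=O(N/k)$ barriers, and only $O_k(1)$ further barriers are lost to conflicts. ∎

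Fix a segment, and let $\alpha\in A_h$ and $\beta\in B_h$ be candidate hubs. We define two kinds of walks with at most three edges.

- An *entrance* ends in $\beta$ by time $\lambda(\alpha_e\beta)$, or in $\alpha$ by time $\lambda(\alpha\beta_q)$.
- An *exit* starts in $\alpha$ no earlier than $\lambda(\alpha\beta_e)$, or in $\beta$ no earlier than $\lambda(\alpha_q\beta)$.

Let $R_0$ be the set of marked sources at which no entrance starts. Let $C_0$ be the set of marked targets at which no exit ends. Empty walks count, so $\alpha\notin R_0$ and $\beta\notin C_0$. Finally, put
$$R=\{a\text{ unmarked}:\ \alpha_e\prec_\beta a,\ \ \alpha\prec_{\beta_q}a\},\qquad C=\{b\text{ unmarked}:\ b\prec_\alpha\beta_e,\ \ b\prec_{\alpha_q}\beta\}.$$

The natural hubs $\alpha_h$ and $\beta_h$ may fail because of their special vertices. The key lemma shows that replacing one of them repairs this.

**Lemma 6.4 (Hubs).** *Every segment has hubs $\alpha\in A_h$ and $\beta\in B_h$ with the following properties.*

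- **(a)** *(S1), (S2), and (S3) hold with $\alpha'=\alpha_e$ and $\beta'=\beta_e$.*
- **(b)** *Every $a\in R$ has $a\prec_\beta\alpha_q$ and $\beta\prec_a\beta_q$. Every $b\in C$ has $\beta_q\prec_\alpha b$ and $\alpha_q\prec_b\alpha$.*
- **(c)** *For every index $l\notin[h,e]$, we have $\alpha\prec_{\beta_e}\alpha_l$, $\ \beta_e\prec_\alpha\beta_l$, $\ \alpha_l\prec_\beta\alpha_e$, and $\beta_l\prec_{\alpha_e}\beta$.*
- **(d)** *Every barrier $c$ inside the segment has $\alpha_c\in R$ or $\beta_c\in C$.*

*Proof.* For $z,z'\in B_h$, write $z\ll z'$ if $z\prec_{\alpha_p}z'$ and $z\prec_{\alpha_q}z'$. For $x,x'\in A_h$, write $x\ll x'$ if $x\prec_{\beta_p}x'$ and $x\prec_{\beta_q}x'$. These are partial orders. Call $z\in B_h$ *bad* if it is not $p$-live and $z\ll\beta_h$. Call $x\in A_h$ *bad* if it is not $p$-live and $\alpha_h\ll x$.

The lemma is its own mirror image, so it suffices to treat two cases.

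- *Case 1:* There is a bad target. Let $\beta$ be a $\ll$-minimal one, and let $\alpha=\alpha_h$.
- *Case 2:* There is no bad vertex. Let $\beta=\beta_h$ and $\alpha=\alpha_h$.

We first establish four facts.

**Fact 1.** *Let $b\ne\beta$ with $\beta_p\preceq_\alpha b$, and let $a\neq\alpha$. In Case 2, assume also $a\notin A_h$. Then $\alpha\prec_b a$ implies $\beta\prec_a b$.*

In Case 1, the walk $\alpha\to b\to a\to\beta$ would otherwise make $\beta$ $p$-live. In Case 2 this is (B) for $c_h$, because $\beta_p\notin\mathrm{early}(\alpha)$ and hence $b\notin B_h$.

**Fact 2.** *Let $c$ be one of $c_p,c_q,c_e$, or a barrier inside the segment. If $a\notin A_h\cup A_c$ and $\alpha_c\prec_\beta a$, then $\beta_c\prec_a\beta$ and $a\prec_{\beta_c}\alpha$.*

The first conclusion is (B) for $c$. Since $\beta_p\preceq_\alpha\beta_c$ by (O), the second follows from Fact 1 with $b=\beta_c$.

**Fact 3.** *We have $\alpha_q\prec_\beta\alpha_p$. We have $\alpha_l\prec_\beta\alpha_e$ for $l\notin[h,e]$. We have $\alpha_e\prec_\beta\alpha_c$ for every $c$ inside the segment.*

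Each claim has the form $\alpha_{c''}\prec_\beta\alpha_{c'}$, where $(c_h,c',c'')$ is in cyclic order. By (O), $\alpha\prec_{\beta_{c'}}\alpha_{c''}$. So the claim is the contrapositive of Fact 2 for $c'$ and $a=\alpha_{c''}$.

**Fact 4.** *Let $j\in\{p,q\}$ and $b\notin B_h\cup B_j$. If $b\prec_\alpha\beta_j$, then $\beta\prec_{\alpha_j}b$.*

By (B) for $c_j$, we have $\alpha\prec_b\alpha_j$. By (B) for $c_h$, this gives $\beta_h\prec_{\alpha_j}b$. In both cases $\beta\preceq_{\alpha_j}\beta_h$.

*Proof of (a).* Condition (S2) holds for $R$ and $C$ by definition. It holds for $R_0$ and $C_0$ because otherwise the edge $a\beta$ would be an entrance, or the edge $\alpha b$ an exit.

Next we show that $\beta_p\preceq_\alpha b$ for all $b\in C\cup C_0$. For $b\in C$, Fact 4 with $j=q$ even gives $\beta_q\prec_\alpha b$. Let $b\in C_0$, and suppose that $b\prec_\alpha\beta_p$. By Fact 3, the walk $\beta\to\alpha_j\to b$ is an exit whenever $j\in\{p,q\}$ and $\beta\prec_{\alpha_j}b$. We find an exit to $b$ in each of three cases.

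- If $b\notin B_h$, choose $j\in\{p,q\}$ with $b\notin B_j$. This is possible because $B_p\cap B_q=\emptyset$. Fact 4 gives an exit.
- If $b\in B_h$ is $p$-live, then it is $e$-live, which gives an exit.
- If $b\in B_h$ is not $p$-live, then $b\ll\beta$ fails by the choice of $\beta$. So $\beta\prec_{\alpha_j}b$ for some $j\in\{p,q\}$, which gives an exit.

All three contradict $b\in C_0$.

In Case 2 we also have $R_0\cap A_h=\emptyset$. Indeed, a $p$-live $x\in A_h$ is $e$-live and so has an entrance. Any other $x\in A_h\setminus\{\alpha\}$ is not bad, so $x\prec_{\beta_j}\alpha$ for some $j\in\{p,q\}$. Then $x\to\beta_j\to\alpha$ is an entrance, since $\beta_p\prec_\alpha\beta_q$. Now (S1) follows from Fact 1.

For $a\in R$, (S3) is Fact 2 with $c=c_e$. For $b\in C$, we get $\alpha\prec_b\alpha_e$ from (B) for $c_e$, and then $\beta\prec_{\alpha_e}b$ from Fact 1.

*Proof of (b).* Let $a\in R$, so that $\alpha\prec_{\beta_q}a$. Fact 2 gives $a\prec_\beta\alpha_q$, and Fact 1 gives $\beta\prec_a\beta_q$. Let $b\in C$, so that $b\prec_{\alpha_q}\beta$. We saw above that $\beta_q\prec_\alpha b$. Fact 1 with $a=\alpha_q$ then gives $\alpha_q\prec_b\alpha$.

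*Proof of (c).* The first two relations are (O), and the third is in Fact 3. The fourth follows from the third by (B) for $c_l$.

*Proof of (d).* The source $\alpha_c$ is unmarked. We have $\alpha_e\prec_\beta\alpha_c$ by Fact 3, and $\alpha\prec_{\beta_q}\alpha_c$ by (O). So $\alpha_c\in R$. ∎

## 7 Assembling the Bi-Spanner

If there are at most $N/k$ barriers, we use no segments and mark no vertices. Otherwise we take the segments from Lemma 6.3, with the hubs from Lemma 6.4. A superscript $I$ refers to segment $I$. We first check that no vertex is paid for twice.

**Lemma 7.1.** *The sets $R^I$ are pairwise disjoint, and so are the sets $C^I$.*

*Proof.* Suppose that $a\in R^I\cap R^J$ with $I\ne J$. Let $e$ be the last index of $I$, and let $l$ be the third index $q$ of $J$. By (c) and the definition of $R^I$,
$$\alpha_l\prec_{\beta^I}\alpha_e\prec_{\beta^I}a.$$
So (B) for $c_l$ gives $\beta_l\prec_a\beta^I$. By (b) for $J$, we have $\beta^J\prec_a\beta_l$. Hence $\beta^J\prec_a\beta^I$. Exchanging $I$ and $J$ gives the opposite order, a contradiction. The statement for targets is the mirror image. ∎

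*Proof of Theorem 3.1.* Let $A^*$ and $B^*$ be the marked sources and targets. Put $A'=A\setminus\bigcup_I R^I$ and $B'=B\setminus\bigcup_I C^I$. By Lemma 6.3 and (d), the set $A'\times B'$ contains $O(N/k)$ barriers. Let $S$ consist of

- the set $S'$ from Lemma 5.2;
- the set $S^I$ from Lemma 6.1, for each segment $I$;
- all edges between $A^*$ and $B^*$;
- for each segment, an entrance from every marked source that has one, and an exit to every marked target that has one.

The last two items contribute $O_k(1)$ edges.

*Connectivity.* By Lemma 6.1(2), (3) and Lemma 6.4(b), every segment has two properties in $S$.

- **(In)** A walk that reaches $\beta$ by time $\lambda(\alpha_e\beta)$, or $\alpha$ by time $\lambda(\alpha\beta_q)$, extends to every target in $C$.
- **(Out)** Every source in $R$ reaches $\alpha$ by time $\lambda(\alpha\beta_e)$, and also $\beta$ by time $\lambda(\alpha_q\beta)$.

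Let $a\in A$ and $b\in B$. There are five cases.

1. If $a\in A'$ and $b\in B'$, then $S'$ connects them.
2. If $a\in R^I$ and $b\in C^I$, then $S^I$ connects them.
3. Let $a\in R^I$ and $b\in C^J$ with $I\neq J$. Let $e$ and $e'$ be the last indices of $I$ and $J$. By (c) for $I$ and for $J$, the sequence $\alpha^I\to\beta_e\to\alpha_{e'}\to\beta^J$ is a walk. It uses only edges between marked vertices, and it joins (Out) for $I$ to (In) for $J$.
4. Let $a\in A'$ and $b\in C^I$. If $a$ is marked, then either $a\in R_0^I$ and $S^I$ connects it to $b$, or $S$ contains an entrance from $a$ and (In) applies. If $a$ is unmarked, take $a'$ from Lemma 5.2(2). Since $a'$ is unmarked and not in $R^I$, we have $a'\prec_\beta\alpha_e$ or $a'\prec_{\beta_q}\alpha$. So $a'\to\beta$ or $a'\to\beta_q\to\alpha$ is an entrance in $S$. The source $a$ reaches $a'$ in time to follow it, and (In) applies.
5. The case $a\in R^I$ and $b\in B'$ is the mirror image of the previous one.

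Thus $S$ is a bi-spanner.

*Size.* Write $N^I=|R^I|+|C^I|$ and $N'=|A'|+|B'|$. By Lemma 7.1, $N'+\sum_I N^I=N$. Lemma 6.1(4) gives $|S^I|\le2N^I+O_k(1)$, and there are $O_k(1)$ segments. Hence
$$|S|\le \tfrac32N'+2\sum_I N^I+O(\delta N)\le 2N+O(\delta N).$$

*Relays.* Let $s^I$ be the integer from Lemma 6.1 for segment $I$. Consider the relays provided by Lemma 6.1(5), each with one witness. Discard a relay if it or its witness is marked, or if its witness is touched by an edge of $S\setminus S^I$. Different segments share only marked vertices, and $S'$ touches $O(\delta N)$ vertices outside $A'\cup B'$. Each vertex witnesses at most one relay, so only $O(\delta N)$ relays are discarded. The remaining ones are distinct relays of $S$. Therefore
$$\nu(S)\le N'+\sum_I(N^I-s^I)+O(\delta N).$$

For all $x,y,s\ge0$ we have $\min(x,s)+\min(y,s)-s\le\min(x,y)\le(x+y)/2$. So Lemma 6.1(4) gives $|S^I|+N^I-s^I\le\frac52N^I+O_k(1)$. Also $|S'|+N'\le\frac52N'+O(\delta N)$. Summing these bounds,
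$$|S|+\nu(S)\le\tfrac52N+O(\delta N).$$

Since $\delta\to0$ as $k\to\infty$, we can choose $k$ so that both error terms are at most $\varepsilon N$. The constant $c$ accounts for the values of $N$ that are not large in terms of $k$. ∎

## 8 Conclusion

We have determined the worst-case size of bi-spanners in temporal bi-cliques up to lower-order terms. Two edges per vertex are asymptotically necessary and sufficient. For temporal cliques, we have lowered the upper bound from $7n$ to $\frac52n+o(n)$.

Two questions are not settled here. First, our error term decays slowly, because the number of barriers needed to find the segments is exponential in $k$. We know of no bi-clique that needs more edges than the shifted matching graph, and we ask whether $\mathcal D(n)=4n-4$ for all $n\ge2$.

Second, we do not determine the leading constant for cliques. Lemma 3.4 loses nothing against the gossip bound, so any improvement for spanners of extremally matched bi-cliques, down to two edges per vertex, carries over to cliques.
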